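\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}

\title{The Burge correspondence and Boolean circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Burge correspondence assigns a tableau of threshold shape to every simple labelled graph. Pappe, Paul and Schilling asked for a description of this shape in the spirit of the theorems of Schensted and Greene. We show that the shape can simulate any monotone Boolean circuit. Computing its first row is $\PP$-complete, even for perfect matchings, and approximating it within any factor below $5/4$ is $\PP$-hard, whereas the RSK shape can be computed in $\NC$. Deleting one edge can shorten the first row by a constant fraction, which unconditionally excludes all formulas by maxima and minima of edge counts. Hardness persists for every bijective proof of the Littlewood identities for $\prod_{i<j}(1+x_ix_j)$ and $\prod_{i\leqslant j}(1+x_ix_j)$ that adds one vertex at a time by Schensted insertion. We also prove that the crystal operators on simple graphs are $\PP$-hard to compute.
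\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \defn{Robinson--Schensted--Knuth (RSK) correspondence} is defined by a sequential algorithm, yet the shape that it produces can be read directly from the input. By Schensted's theorem~\cite{Schensted}, the first row records the longest increasing subword. By Greene's theorem~\cite{Greene}, the first $k$ rows record the largest union of $k$ increasing subwords. Knuth~\cite{Knuth} applied RSK to symmetric matrices, that is, to multigraphs, and obtained bijective proofs of several \defn{Littlewood identities}. Greene's theorem describes the shapes in those bijections as well.

Two further Littlewood identities enumerate graphs without multiple edges:
\begin{equation}\label{eq.littlewood}
\prod_{i<j}(1+x_ix_j)=\sum_{\lambda\text{ threshold}}s_\lambda(x),
\qquad
\prod_{i\leqslant j}(1+x_ix_j)=\sum_{\lambda^t\text{ threshold}}s_\lambda(x).
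\end{equation}
Here $\lambda^t$ is the transpose of $\lambda$, and $\lambda$ is \defn{threshold} if $\lambda^t_i=\lambda_i+1$ whenever $(i,i)\in\lambda$. Burge~\cite{Burge} proved both identities bijectively in 1974. His bijection for the first one sends a simple graph $G$ to a tableau of threshold shape $\lambda(G)$, and we call it the \defn{Burge correspondence}. (The name is also used for the column version of RSK, whose shape has a path description~\cite{Gansner}.) More recently, Schreier-Aigner~\cite{SA} constructed infinite families of bijections for~\eqref{eq.littlewood} from growth diagrams.

Pappe, Paul and Schilling~\cite{PPS} began the search for a Schensted theorem for the Burge correspondence. They characterized the graphs of hook shape by the absence of peaks and valleys, gave explicit crystal operators on these graphs, and posed the determination of $\lambda(G)$ in general as an open problem. They also observed that the most obvious guess, the largest subgraph of hook shape, does not give the first hook of $\lambda(G)$~\cite[Remark 3.9]{PPS}.

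In this paper, we show that the analogy with RSK fails for a fundamental reason. For every monotone Boolean circuit we construct a perfect matching, with one distinguished edge per input, in which the length $\lambda_1(G)$ of the first row reveals the output (Theorem~\ref{thm.main}). This has four consequences.
\begin{enumerate}
\item Deciding whether $\lambda_1(G)\geqslant k$ is $\PP$-complete, and approximating $\lambda_1(G)$ within a factor below $5/4$ is $\PP$-hard (Corollary~\ref{cor.complete}). Greene's theorem places the RSK shape of a multigraph in $\NC$. Unless $\NC=\PP$, there is thus no formula for $\lambda_1(G)$ by longest paths, determinants or ranks of easily constructed objects of polynomial size.
\item Deleting a single edge can reduce $\lambda_1(G)$ from about $5M$ to about $4M$, for any $M$. So, with no complexity assumption, $\lambda_1(G)$ is not given by maxima and minima of edge counts with bounded weights (Corollary~\ref{cor.edge}).
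\item The difficulty is not caused by Burge's conventions. It affects every bijection for either identity in~\eqref{eq.littlewood} that adds one vertex at a time by row or by column insertion, however the new vertex is recorded (Corollary~\ref{cor.all}).
\item The extension of the crystal operators of~\cite{PPS} to all simple graphs is $\PP$-hard to compute (Theorem~\ref{thm.crystal}).
\end{enumerate}

Pak and Vallejo~\cite{PV} studied the complexity of tableau bijections and showed that RSK, jeu de taquin and several other classical maps reduce to one another. Bhatnagar and Linial~\cite{BL} studied the sensitivity of the RSK shape to small changes of the input. The bijections for~\eqref{eq.littlewood} are not treated in these works. Our proofs use only elementary properties of row insertion, followed through nested subtableaux as in Fomin's growth diagrams. The main new ingredient is the \defn{switch} of Lemma~\ref{lem.switch}, a matching that tests one row of the current shape and adds a cell to a distant row according to the result.

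Section~\ref{section.burge} recalls the Burge correspondence and the facts about insertion that we need. The switch is constructed in Section~\ref{section.switch} and used to simulate circuits in Section~\ref{section.shape}. Section~\ref{section.crystal} treats the crystal operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Burge correspondence}\label{section.burge}

We fix notation in Section~\ref{section.prelim} and review row insertion in Section~\ref{section.insertion}. In Section~\ref{section.corr} we define the Burge correspondence and its variants.

\subsection{Preliminaries}\label{section.prelim}

Young diagrams are drawn in English notation, and $(p,q)$ is the cell in row $p$ and column $q$. The \defn{Durfee size} $d(\lambda)$ is the number of cells $(i,i)$ in $\lambda$. We write $\lambda+1^k$ for the partition obtained by adding a cell to each of the first $k$ rows, and $\lambda\cup(k)$ for the one obtained by inserting a part $k$.

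The cell $(p,q)$ has \defn{content} $q-p$ and belongs to \defn{hook} number $\min(p,q)$. Each hook of the quadrant has exactly one cell of each content. In order to treat both identities in~\eqref{eq.littlewood} at once, we fix a sign $\epsilon\in\{1,-1\}$.

\begin{definition}
The \defn{opposite} $\op(z)$ of a cell $z$ of content $\kappa$ is the cell of content $-\epsilon-\kappa$ in the same hook. A partition is \defn{balanced} if it is closed under $\op$, or equivalently if $\lambda^t_i=\lambda_i+\epsilon$ for all $i\leqslant d(\lambda)$.
\end{definition}

For $\epsilon=1$ the balanced partitions are the threshold partitions, and for $\epsilon=-1$ they are their transposes. The map $\op$ is an involution without fixed points. If $p<q$, then $\op(p,q)$ lies in column $p$. If $p>q$, then it lies in row $q$.

A balanced partition is determined by the sizes of its hooks, which are distinct even numbers. If $\lambda$ is balanced and the cell $z$ can be added to it, then $\lambda\cup\{z,\op(z)\}$ is again a balanced partition. We say that it arises by \defn{enlarging} the hook of $z$.

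We use~\cite{GHR} as a reference for complexity. The class $\NC\subseteq\PP$ consists of the problems solvable in polylogarithmic time by polynomially many processors. Hardness always refers to reductions in logarithmic space, so no $\PP$-hard problem lies in $\NC$ unless $\NC=\PP$. We use Goldschlager's theorem~\cite{Goldschlager} that it is $\PP$-complete to evaluate a circuit of binary AND and OR gates, listed in topological order, on a given input.

\subsection{Schensted insertion and Greene's theorem}\label{section.insertion}

We write $T\leftarrow x$ for row insertion. The \defn{reading word} of $T$ lists its rows from bottom to top. The following facts about tableaux with distinct entries can be found in~\cite[Chapters 1--3]{Fulton}.
\begin{itemize}
\item If $x>x'$ are inserted in succession, the second new cell lies strictly below and weakly to the left of the first.
\item The reading word of $T\leftarrow x$ is Knuth equivalent to that of $T$ followed by $x$. In particular, two entries that are consecutive in value keep their relative order in the reading word when a smaller letter is inserted.
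\item The first column of the insertion tableau of a word is as long as the longest decreasing subword.
\end{itemize}

For an interval $J$ of letters, let $T_{<J}$ be the subtableau of the letters smaller than $J$, and let $T_{\leqslant J}$ also include the letters in $J$. Larger letters have no influence on insertion into these subtableaux, so we can follow an insertion through one interval at a time. We say that a set of entries forms a \defn{strip} if they lie in distinct columns and increase from left to right.

\begin{lemma}\label{lem.local}
Let $T$ have distinct entries, and let $J$ be an interval.
\begin{enumerate}
\item Suppose that the entries in $J$ lie one in each of the rows $1,\dots,k$, increasing downwards, where $k\geqslant0$. Inserting a letter of $J$ that is smaller than these entries adds a cell to row $k+1$ of $T_{\leqslant J}$. The hypothesis then holds with $k+1$ in place of $k$.
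\item Suppose that inserting a letter smaller than $J$ adds the cell $(p,q)$ to $T_{<J}$.
\begin{enumerate}
\item If $(p,q)$ holds no entry in $J$, then these entries do not move, and $(p,q)$ is also the new cell of $T_{\leqslant J}$.
\item If $(p,q)$ holds the only entry in $J$, then it moves to the end of row $p+1$.
\item Suppose that the entries in $J$ form a strip that meets column $q$, and also column $q-1$ if $q>1$. Then the entry in column $q$ moves from $(p,q)$ to $(p+1,q)$, which is the new cell of $T_{\leqslant J}$. The other entries in $J$ do not move.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Only (2c) is not immediate from the definition of insertion. Column $q$ of $T_{<J}$ has height $p-1$, so the entry of the strip in this column is at $(p,q)$ and is bumped. The entries of the strip in row $p+1$ lie further left and are smaller, so the bumped entry is appended to row $p+1$. If $q>1$, then column $q-1$ has height at least $p$ in $T_{<J}$ and hence at least $p+1$ in $T_{\leqslant J}$. Thus row $p+1$ had length $q-1$.
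\end{proof}

\begin{remark}
The RSK shape of a matrix $(m_{ij})$ with entries in unary can be computed in $\NC$. By the lattice path form of Greene's theorem, $\lambda_1+\dots+\lambda_k$ is the maximal weight of $k$ nonintersecting paths through the matrix; see~\cite{NY}. Give the entry $(i,j)$ the weight $t^{m_{ij}}$. By the Lindstr\"om--Gessel--Viennot lemma, the maximum is the degree of a $k\times k$ determinant of path generating polynomials. Iterated matrix products and determinants over $\mathbb Z[t]$ are in $\NC$~\cite{Berkowitz}.
\end{remark}

\subsection{The Burge correspondence and its variants}\label{section.corr}

Write each edge of a simple graph $G$ on $[n]$ as $(a,b)$ with $a>b$. The \defn{Burge array} lists the edges by increasing $a$, and by decreasing $b$ when $a$ is the same. Starting from the empty tableau, we process the edges in this order. For the edge $(a,b)$, we row insert $b$, which creates a cell $z$, and then place $a$ in $\op(z)$. We call $b$ the \defn{inserted} and $a$ the \defn{recorded} letter.

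For $\epsilon=1$, this is the Burge correspondence $G\mapsto T_G$, a bijection onto the semistandard tableaux of threshold shape with entries in $[n]$. The weight of $T_G$ is the degree sequence of $G$, and its shape is denoted $\lambda(G)$. The last edge is recovered from $T_G$ as follows. Its recorded letter is the rightmost copy of the largest entry. Its inserted letter is obtained by removing this copy and reverse bumping from the opposite cell. See~\cite[Section 4]{Burge} and~\cite[Section 2.3]{PPS}.

\begin{problem}[{\cite[Problem 2.6]{PPS}}]\label{problem.shape}
Describe $\lambda(G)$ for an arbitrary simple graph $G$.
\end{problem}

A \defn{matching} is a graph with all degrees at most one. For a matching, each recorded letter is larger than all earlier entries, so the algorithm makes sense for both signs. It yields a tableau $T^\epsilon_G$ with distinct entries and balanced shape. Isolated vertices and order-preserving relabellings do not affect this shape.

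\begin{definition}
Consider a map $G\mapsto U_G$ from the graphs enumerated by one of the identities~\eqref{eq.littlewood} to semistandard tableaux of the shapes in that identity, such that the weight of $U_G$ is the degree sequence of $G$. The map is of \defn{Schensted type} if, for every loopless $G$ on $[n]$, deleting the letters $n$ from $U_G$ leaves the tableau obtained by inserting the neighbors of $n$ into $U_{G-n}$ in some order. Either row insertion or column insertion is used throughout.
\end{definition}

No condition is imposed on where the letters $n$ are placed. The Burge correspondence is of Schensted type.

\begin{proposition}\label{prop.unique}
For every map of Schensted type there is a sign $\epsilon$ such that $U_G=T_G^\epsilon$ for all matchings $G$, or $U_G$ is the transpose of $T_G^\epsilon$ for all matchings $G$.
\end{proposition}

\begin{proof}
On tableaux with distinct entries, transposition interchanges row and column insertion, and it interchanges the two families of shapes. So we may assume that row insertion is used and that the shapes are balanced. We use induction on $n$. If $n$ is isolated, then $U_G=U_{G-n}$. Otherwise, inserting its neighbor adds a cell $z$ to $U_{G-n}$. Both shapes are closed under $\op$, so the one remaining cell of $U_G$, which holds $n$, is $\op(z)$.
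\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rainbows and switches}\label{section.switch}

In this section and the next, all graphs are matchings, and we run the algorithm with either sign $\epsilon$.

\subsection{Rainbows}

\begin{definition}
Let $U<A$ be sets of $k$ vertices each, where $A$ is an interval. The \defn{rainbow} $(A,U)$ of size $k$ joins the $i$-th smallest element of $A$ to the $i$-th largest element of $U$, for each $i$. It is \defn{fresh} if the letters of $U$ exceed all entries of the tableau at the time when the rainbow is processed.
\end{definition}

The edges of a rainbow are processed consecutively, and the inserted letters decrease.

\begin{lemma}\label{lem.strip}
At every stage of processing a rainbow, its recorded letters form a strip.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(a',b')$ be consecutive edges, and write $\kappa$ for content. Suppose that $b$ creates the cell $z$, so that $a$ is placed in $\op(z)$. Suppose that $b'$ adds the cell $z'$ to the tableau without $a$. Then $\kappa(z')<\kappa(z)$.

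If $z'\neq\op(z)$, then $a'$ is placed in $\op(z')$, and $\kappa(\op(z'))>\kappa(\op(z))$. If $z'=\op(z)$, then $a$ is bumped to a cell $z''$ with $\kappa(z'')<\kappa(z')$, and $a'$ is placed in $\op(z'')$. Here
\[
\kappa(\op(z''))>\kappa(\op(z'))=\kappa(z)>\kappa(z'').
\]
In both cases $a'$ has larger content than $a$. As these entries are consecutive, $a'$ lies strictly to the right of and weakly above $a$. This means that $a$ precedes $a'$ in the reading word, which remains true under the later insertions.
\end{proof}

For a balanced partition $\tau$, put $h_\tau(p)=\min(p,\tau_p+1)$. This equals $p$ for $p\leqslant d(\tau)$, and $\tau_p+1$ for $p>d(\tau)$.

\begin{lemma}\label{lem.rainbow}
Let a rainbow be processed on a tableau $T$ of balanced shape $\tau$, and let $d=d(\tau)$. Let $I$ be the set of rows in which the inserted letters alone would add cells to $T$. Assume that
\begin{equation}\label{eq.cover}
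\tau_p\in I\cup\{0\}\qquad\text{for all $p\in I$ with $p>d$.}
\end{equation}
Then the edge corresponding to $p\in I$ enlarges hook $h_\tau(p)$. Its recorded letter ends in column $p$ and below row $d$ if $p\leqslant d$, and below row $\tau_p$ if $p>d$.
\end{lemma}

\begin{proof}
The rows of $I$ occur in increasing order. At the step for row $p$, the tableau without the recorded letters of the rainbow gains the cell $(p,q)$ with $q=\tau_p+1$. By Lemma~\ref{lem.strip}, the recorded letters placed so far form a strip.

If $p\leqslant d$, then $q>d$, while by induction the strip lies in columns smaller than $p$. So the new cell is $(p,q)$. The recorded letter is placed at the bottom of column $p$, below row $d$.

If $p>d$, then $q-1=\tau_p\leqslant d$. By~\eqref{eq.cover} and the first case, either $q=1$ or the strip meets column $q-1$. By Lemma~\ref{lem.local}(2a) and (2c), the new cell is $(p,q)$ or $(p+1,q)$, and no recorded letter changes its column. The new cell lies in hook $q$. So does its opposite, which is therefore below row $q-1$. Later insertions only move letters down.
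\end{proof}

For a fresh rainbow of size $k$, Lemma~\ref{lem.local}(1) gives $I=\{1,\dots,k\}$, and~\eqref{eq.cover} holds. The new shape therefore depends only on the old shape $\lambda$. We denote it by $\Phi_k\lambda$. It arises by enlarging the hooks $h_\lambda(1),\dots,h_\lambda(k)$, counted with multiplicity.

\begin{definition}
A partition $\lambda$ has \defn{tail} $\nu$ at \defn{offset} $o$ if $\lambda_{o+j}=\nu_j$ for all $j\geqslant1$.
\end{definition}

\begin{lemma}\label{lem.tail}
Let $\lambda$ be balanced, with tail $\nu$ at offset $o$, and assume that $d(\lambda)\geqslant\nu_1+2$. Then $o\geqslant d(\lambda)$, and the following hold.
\begin{enumerate}
\item For $h\geqslant0$, the shape $\Phi_{o+h}\lambda$ has tail $\nu+1^h$ at offset $o+1$. If $\epsilon=1$, its Durfee size is $d(\lambda)+1$.
\item For $1\leqslant k\leqslant\nu_1$, the shape $\Phi_k\lambda$ has tail $\nu\cup(k)$ at offset $o$.
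\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=d(\lambda)$. Since $\lambda_{o+1}<d$, we have $o\geqslant d$. For any $k$ and any $q\leqslant d$, the operation $\Phi_k$ lengthens column $q$ by the number of $p\leqslant k$ such that $p=q$ or $\lambda_p=q-1$. Hence $\Phi_k\lambda$ has the same first $d$ columns as $(\lambda+1^k)\cup(k)$. This partition has the stated tails, and their parts are smaller than $d$, so they are determined by the first $d$ columns.

If $\epsilon=1$, then $\lambda_{d+1}=d$. Hence $o\geqslant d+1$ and $h_\lambda(d+1)=d+1$, so the Durfee size grows by one in (1).
\end{proof}

We refer to the operation in (1) as a \defn{long step}.

\subsection{The switch}

\begin{definition}
Let $1\leqslant r\leqslant Y<X$ and $k\geqslant1$. Take vertices $u,y$ and intervals of vertices, ordered as
\[
u<U<A_1<V_2<V_1<A_2<W<y<A_3<A_4.
\]
The \defn{switch} $S(k,r,X,Y)$ consists of the edge $(y,u)$ and the rainbows $(A_1,U)$, $(A_2,V_1)$, $(A_3,V_2)$, $(A_4,W)$ of sizes $k$, $r$, $X-r$, $Y$, respectively.
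\end{definition}

The edge $(y,u)$ extends the first rainbow, but only after a delay. This leaves $y$ in a row that depends on the shape. One of the last two rainbows then pushes $y$ down, and which of them does so depends on that row.

\begin{lemma}\label{lem.switch}
Let $T$ have balanced shape $\lambda$, and put $\sigma=\Phi_k\lambda$. Assume that
\[
1\leqslant r\leqslant Y\leqslant d(\lambda)\leqslant k,\qquad Y<X,\qquad \lambda_{k+1}<Y<\sigma_{X+1}.
\]
Process $S(k,r,X,Y)$ on $T$, with all its vertices larger than the entries of $T$. The resulting shape is
\[
\Phi_{Y+1-b}\,\Phi_{X+b}\,\Phi_k\lambda,
\qquad\text{where }
b=\begin{cases}1&\text{if }\lambda_{k+1}\geqslant r,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Put $c=\lambda_{k+1}+1\leqslant Y$. The hypotheses imply $d(\sigma)\geqslant Y+1$.

The first two rainbows are fresh. The first produces the shape $\sigma$, and the strip $A_1$ meets the columns $1,\dots,d(\lambda)$. The second enlarges the hooks $1,\dots,r$. Its letters $V_1$ lie in the rows $1,\dots,r$, and the strip $A_2$ occupies exactly the columns $1,\dots,r$.

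Next we insert $u$ and follow it with Lemma~\ref{lem.local}. It adds the cell $(k+1,c)$ to the subtableau of letters at most $U$. The strip $A_1$ changes the new cell to $(k+2,c)$. The letters $V_1$ are not disturbed, and the strip $A_2$ preserves the column of the new cell. So hook $c$ is enlarged, and $y$ is placed at the end of row $c$.

Let $\tau$ be the shape at this point. All cells of $\tau/\sigma$ lie in the first $Y$ hooks, and $\sigma_{X+1}>Y$. Hence
\begin{equation}\label{eq.same}
\tau_p>Y\quad\text{and}\quad h_\tau(p)=h_\sigma(p)\qquad\text{for all }p\leqslant X+1.
\end{equation}

The letters $V_2$ add cells in the rows $r+1,\dots,X$ to the subtableau of letters at most $V_1$. These cells lie in columns larger than $Y$, so they miss $A_2$. The only other entry that they can meet is $y$. If $c\leqslant r$, they miss it. If $c>r$, they reach $y$ in row $c$ and push it down one row at a time, to row $X+1$. Thus the set of rows for the third rainbow is
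\[
I=\{r+1,\dots,X\}\ \text{ if }b=0,\qquad I=\{r+1,\dots,X+1\}\setminus\{c\}\ \text{ if }b=1.
\]
In both cases $I$ contains every integer larger than $Y$ and at most $\max I$. Together with~\eqref{eq.same}, this gives~\eqref{eq.cover}. By Lemma~\ref{lem.rainbow}, the hooks $h_\sigma(p)$ with $p\in I$ are enlarged, and all letters of $A_3$ lie below row $Y+1$.

Finally, the letters $W$ add cells in the rows $1,\dots,Y$ to the subtableau of letters at most $W$. We distinguish the two values of $b$.

\smallskip
\noindent\textbf{Case 1: $b=1$.} These cells meet neither $y$ nor $A_3$, so the last rainbow enlarges the hooks $1,\dots,Y$. The second rainbow, the edge $(y,u)$ and the third rainbow together have enlarged the hooks $h_\sigma(1),\dots,h_\sigma(X+1)$. The final shape is $\Phi_Y\Phi_{X+1}\sigma$.

\smallskip
\noindent\textbf{Case 2: $b=0$.} The letter $y$ is still in row $c\leqslant Y$. It is pushed to row $Y+1$, and $A_3$ is not disturbed. So the last rainbow enlarges the hooks in $\{1,\dots,Y+1\}\setminus\{c\}$, and the missing hook $c$ was enlarged by $(y,u)$. The second and third rainbows have enlarged the hooks $h_\sigma(1),\dots,h_\sigma(X)$. The final shape is $\Phi_{Y+1}\Phi_X\sigma$.
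\end{proof}

\begin{example}
Let $\epsilon=1$. The switch $S(4,1,4,2)$ has the Burge array
\[
\begin{bmatrix}
6&7&8&9&14&17&18&19&20&21&22\\
5&4&3&2&13&1&12&11&10&16&15
\end{bmatrix},
\]
with $y=17$. On tableaux of shapes $(3,3,2,2)$ and $(4,3,2,2,1)$, whose entries are shown as dots, it produces
\ytableausetup{boxsize=1.4em}
\[
\begin{ytableau}
\cdot&\cdot&\cdot&1&10&15\\
\cdot&\cdot&\cdot&2&11&16\\
\cdot&\cdot&3&9&12&\mathbf{17}\\
\cdot&\cdot&4&13\\
5&7&8&20\\
6&18&19\\
14&21&22
\end{ytableau}
\qquad\text{and}\qquad
\begin{ytableau}
\cdot&\cdot&\cdot&\cdot&1&10&15\\
\cdot&\cdot&\cdot&2&11&16\\
\cdot&\cdot&3&9&12\\
\cdot&\cdot&4&13&20\\
\cdot&5&8&\mathbf{17}\\
6&7&18&19\\
14&22\\
21
\end{ytableau}\;.
\]
The letter $y$ ends in row $Y+1=3$ on the left and in row $X+1=5$ on the right.
\end{example}

In terms of tails, the switch tests part $i$ and writes the answer into an earlier part $j$.

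\begin{corollary}\label{cor.switch}
Let $\lambda$ be balanced, with tail $\nu$ at offset $o$. Let $j<i$, $1\leqslant r\leqslant Y$ and $\nu_i<Y\leqslant\nu_j$. Put $b=1$ if $\nu_i\geqslant r$, and $b=0$ otherwise. Assume that $d(\lambda)\geqslant\nu_1+2$ if $\epsilon=1$, and that $d(\lambda)\geqslant\nu_1+4$ if $\epsilon=-1$. Then $S(o+i-1,r,o+j,Y)$ produces a shape with tail
\[
(\nu+1^{i-1}+1^{j-1+b})\cup(Y+1-b)
\]
at offset $o+2$. It does so by two long steps and one step as in Lemma~\ref{lem.tail}(2).
\end{corollary}

\begin{proof}
With $k=o+i-1$ and $X=o+j$, we have $\lambda_{k+1}=\nu_i$. Lemma~\ref{lem.tail}(1) gives $\sigma_{X+1}=\nu_j+1$, so Lemma~\ref{lem.switch} applies. Now apply Lemma~\ref{lem.tail} to the three factors in turn. The assumption on $d(\lambda)$ guarantees its hypothesis each time, and the last factor has size at most $Y+1\leqslant\nu_j+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
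\section{The shape of a graph}\label{section.shape}

We first evaluate a circuit inside the tail. We then transfer the result to the first column.

\subsection{Evaluating a circuit}

Let $C$ be a monotone circuit with $w$ wires and with gates numbered $2,\dots,N$, including the inputs. Each wire leads from a larger to a smaller number, and gate $2$ is the output. An input gate $g$ carries a bit $\xi_g$. Every other gate has two incoming wires, and we put $\xi_g=0$ for it. Let $\theta_g=2$ for AND gates and $\theta_g=1$ otherwise. Then gate $g$ is true exactly when $\xi_g$ plus the number of its true incoming wires is at least $\theta_g$. We write $C(\xi)\in\{0,1\}$ for the output.

Fix $M\geqslant1$. Add a gate $1$ with $\xi_1=0$, which receives $M$ wires from gate $2$. Put
\[
t_0=3N+2w+2M,\qquad
D=\begin{cases}2&\text{if }\epsilon=1,\\ t_0+M+2&\text{if }\epsilon=-1.\end{cases}
\]
Our matchings are built from pieces, each placed on vertices larger than those of all earlier pieces.

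We begin with fresh rainbows of sizes $1,1,2,2,\dots,D-1,D-1,D$. When the Durfee size is $d$, the rainbow of size $d$ ensures that $\lambda_{d+1}=d$, and the next rainbow creates hook $d+1$. Each of them enlarges the first hook once. The resulting shape has Durfee size $D$ and at most $2D$ rows, so it has the empty tail at offset $2D$.

From here on we make $t_0+M$ long steps in total. Each raises $\nu_1$ by at most one, and for $\epsilon=1$ it raises the Durfee size by one. Hence, after $t\leqslant t_0+M$ long steps,
\begin{equation}\label{eq.room}
o=2D+t,\qquad \nu_1\leqslant t,\qquad d(\lambda)\geqslant\max(t+2,D).
\end{equation}
This supplies the assumption on the Durfee size in every use of Lemma~\ref{lem.tail} and Corollary~\ref{cor.switch} below.

\begin{lemma}\label{lem.circuit}
The matching can be extended, using $t_0$ long steps, so that its tail $\nu$ has $N+w+M$ nonzero parts and
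\[
\nu_1=t_0-1-M+M\cdot C(\xi).
\]
Changing an input from $1$ to $0$ deletes one edge of the matching and changes nothing else.
\end{lemma}

\begin{proof}
For each $g=1,\dots,N$, make three long steps by fresh rainbows, with $h=g-1+\xi_g$, $h=g$ and $h=g$. The tail then has $N$ parts, namely $\nu_g=3(N-g)+2+\xi_g$. This is the only place where $\xi$ is used, and $\xi_g$ controls one edge of one rainbow.

We now add one switch for each of the $w+M$ wires, in order of decreasing source. At any moment, let $x_g$ be $\xi_g$ plus the number of true wires into $g$ handled so far, and let
\[
\beta_g=3(N-g)+2+\#\{\text{handled wires with source}>g\}+\#\{\text{handled wires with target}>g\}.
\]
The numbers $\beta_g$ do not depend on $\xi$, and $\beta_g\geqslant\beta_{g+1}+3$. Suppose that the current source is $i$ and that $s$ of its outgoing wires have been handled. We claim that
\begin{equation}\label{eq.invariant}
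\nu_g=\beta_g+x_g\quad\text{for }g<i,\qquad\text{and}\qquad\nu_{i+s}=\beta_i+x_i.
\end{equation}
This holds at the start. It also persists when we pass from the source $i$ to the source $i-1$ and reset $s$ to $0$.

Let the next wire lead from $i$ to $j$. All wires into $i$ have been handled, so $x_i\leqslant2$, and gate $i$ is true exactly when $x_i\geqslant\theta_i$. Apply Corollary~\ref{cor.switch} with $i+s$ in place of $i$, and with
\[
r=\beta_i+\theta_i,\qquad Y=\beta_i+3.
\]
Its hypotheses hold because $\nu_{i+s}\leqslant\beta_i+2<Y\leqslant\beta_j\leqslant\nu_j$. The bit $b$ is the value of gate $i$.

Adding $1^{i+s-1}+1^{j-1+b}$ leaves part $i+s$ unchanged. It changes each part $g<i$ by exactly the change in $\beta_g+x_g$. The inserted part is $\beta_i+3$ or $\beta_i+4$. This is larger than part $i+s$, and at most the new value of part $i-1$. Hence the first $i-1$ parts stay in place, and part $i+s$ moves to position $i+s+1$. This proves~\eqref{eq.invariant} for $s+1$.

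Each switch makes two long steps and increases the number of nonzero parts by one. At the end, $\beta_1=3N-1+(w+M)+w=t_0-1-M$ and $x_1=M\cdot C(\xi)$.
\end{proof}

\subsection{Reading the output in the first column}

\begin{theorem}\label{thm.main}
Let $C$, $\xi$ and $M$ be as above, with $M$ given in unary, and put
\[
B=\begin{cases}4M+4N+3w+5&\text{if }\epsilon=1,\\ 10M+10N+7w+5&\text{if }\epsilon=-1.\end{cases}
\]
One can construct in logarithmic space a perfect matching $G_\xi$ with $O((M+N+w)^2)$ edges such that the first column of $T^\epsilon_{G_\xi}$ has length
\[
\text{at most }B+1\ \text{ if }C(\xi)=0,\qquad\text{at least }B+M-1\ \text{ if }C(\xi)=1.
\]
Changing an input from $1$ to $0$ deletes exactly one edge, together with its endpoints.
\end{theorem}

\begin{proof}
Start with the matching of Lemma~\ref{lem.circuit}, with tail $\nu$ at offset $o=2D+t_0$. Put $r=t_0-1$. Then $\nu_1=r$ if $C(\xi)=1$, and $\nu_1=r-M\geqslant1$ otherwise. Add larger vertices and intervals of vertices, ordered as
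\[
u_1<U_1<A_1<\dots<u_M<U_M<A_M<F<V<A<y_1<\dots<y_M<Z.
\]
The new edges, in the order in which they are processed, are
\begin{enumerate}
\item the rainbows $(A_t,U_t)$ of size $o+t-1$, for $t=1,\dots,M$;
\item the rainbow $(A,V)$ of size $r$;
\item the edges $(y_t,u_t)$, for $t=1,\dots,M$;
\item the rainbow $(Z,F)$ of size $K=B-r-1\geqslant1$.
\end{enumerate}

The rainbows in (1) are fresh, and they are long steps with $h=0$. So the subtableau of letters smaller than $U_t$ has tail $\nu$ at offset $o+t-1$. By~\eqref{eq.room} and Lemma~\ref{lem.rainbow}, the strip $A_t$ meets all the columns $1,\dots,t_0+t$. The rainbow in (2) is also fresh, and $r$ is smaller than the Durfee size. So the letters $V$ lie in the rows $1,\dots,r$, and the strip $A$ occupies the columns $1,\dots,r$ below row $t_0+M$.

\smallskip
\noindent\textbf{Claim:} The letter $y_t$ is placed in row $\nu_1+t$. For each $t'$ with $t\leqslant t'\leqslant M$, inserting $u_t$ adds the cell $(o+t'+1,\nu_1+t)$ to the subtableau of letters at most $A_{t'}$.

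We use induction on $t$. Row $o+t$ of the subtableau of letters smaller than $u_t$ had length $\nu_1$, and each of $u_1,\dots,u_{t-1}$ has added one cell to it. The letters $U_t$ still lie in the rows $1,\dots,o+t-1$. By Lemma~\ref{lem.local}(1), the letter $u_t$ therefore adds the cell $(o+t,\nu_1+t)$ to the subtableau of letters at most $U_t$.

We follow this cell through the larger letters with Lemma~\ref{lem.local}(2). Each strip $A_{t'}$ with $t'\geqslant t$ moves it one row straight down. On reaching $U_{t'+1}$ it is in row $o+t'+1$, whereas $U_{t'+1}$ lies in the first $o+t'$ rows, so those letters are not disturbed. The letters $V$ and $y_1,\dots,y_{t-1}$ also lie in higher rows, and the strip $A$ preserves the column. Hence the new cell is in column $\nu_1+t$ and below the diagonal. Its opposite is in row $\nu_1+t$, which proves the claim.

\smallskip
Let $T$ be the tableau after (3). Each of the $M+1$ rainbows in (1) and (2) enlarges the first hook once, and the edges in (3) do not enlarge it. So the first column of $T$ has length
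\[
o+(N+w+M)+M+1=2D+4N+3w+4M+1=B.
\]

The entries of $T$ larger than $F$ are $V$, $A$ and the $y_t$. Let $\ell$ be the length of the longest decreasing subword that they form in the reading word. Such a subword consists of entries in distinct rows that increase downwards.

If $C(\xi)=1$, then $V$ and the $y_t$ occupy the rows $1,\dots,r+M$ in increasing order, so $\ell\geqslant r+M$. Suppose that $C(\xi)=0$. A subword containing no $y_t$ has length at most $r+1$, because $A$ is a strip. A subword containing some $y_t$ avoids $A$, whose letters are smaller and lie in lower rows. It is therefore confined to the first $r$ rows. Thus $\ell\leqslant r+1$.

Insert the decreasing sequence $F$ into $T$. By Schensted's theorem, the first column then has length $\max(B,K+\ell)$. This is $B$ if $C(\xi)=0$, and at least $B+M-1$ if $C(\xi)=1$. By Lemma~\ref{lem.strip}, the letters $Z$ contribute at most one more cell to this column.

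The matching has $O(M+N+w)$ pieces, each of size $O(M+N+w)$. All sizes and positions are sums of counts of gates and wires, so they can be computed in logarithmic space. The last assertion follows from Lemma~\ref{lem.circuit}.
\end{proof}

\subsection{Consequences}

For the Burge correspondence we have $\epsilon=1$, and the first row is one cell shorter than the first column. Theorem~\ref{thm.main} thus gives
\begin{equation}\label{eq.gap}
\lambda_1(G_\xi)\leqslant B\ \text{ if }C(\xi)=0,\qquad\lambda_1(G_\xi)\geqslant B+M-2\ \text{ if }C(\xi)=1.
\end{equation}
The next two corollaries are our answer to Problem~\ref{problem.shape}.

\begin{corollary}\label{cor.complete}
Deciding whether $\lambda_1(G)\geqslant k$, given a simple graph $G$ and an integer $k$, is $\PP$-complete. For each fixed $c$ with $1<c<5/4$, it is $\PP$-hard to distinguish $\lambda_1(G)\leqslant k$ from $\lambda_1(G)\geqslant ck$. Both statements hold already for perfect matchings.
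\end{corollary}

\begin{proof}
Burge's algorithm runs in polynomial time. For hardness, combine Goldschlager's theorem with~\eqref{eq.gap}, taking $M$ to be a sufficiently large constant multiple of $N+w$.
\end{proof}

\begin{corollary}\label{cor.edge}
For every $M\geqslant1$ there is a perfect matching $G$ with $O(M^2)$ edges and an edge $e$ such that
\[
\lambda_1(G)\geqslant5M+11\qquad\text{and}\qquad\lambda_1(G-e)\leqslant4M+13.
\]
Consequently, suppose that $\lambda_1$ is expressed, for all graphs on $[n]$, by nested maxima and minima of affine functions of the edge indicators. Then some edge has a coefficient of absolute value $\Omega(\sqrt n)$, whatever the size of the expression.
\end{corollary}

\begin{proof}
Apply~\eqref{eq.gap} to the circuit that consists of one input gate, so that $N=2$ and $w=0$. If all edge coefficients in an expression have absolute value at most $c$, then deleting one edge changes its value by at most $c$. Hence $c\geqslant M-2$, and $M$ can be taken of order $\sqrt n$.
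\end{proof}

By comparison, the theorems of Schensted and Greene are expressions of this kind in which every coefficient is $0$ or $1$.

\begin{corollary}\label{cor.all}
Let $G\mapsto U_G$ be any map of Schensted type for either identity in~\eqref{eq.littlewood}. Approximating the length of the first row of $U_G$ within any fixed factor below $11/10$ is $\PP$-hard, already for perfect matchings.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.unique}, this length differs by at most one from the length of the first column of $T^\epsilon_G$, for a fixed sign $\epsilon$. Apply Theorem~\ref{thm.main} with $M$ a large multiple of $N+w$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crystal structure on simple graphs}\label{section.crystal}

We now take $\epsilon=1$ and return to arbitrary simple graphs. Recall the \defn{lowering operator} $f_i$ on a semistandard tableau. In the reading word, regard each $i+1$ as an opening bracket and each $i$ as a closing bracket. Then $f_i$ changes the rightmost unpaired $i$ into $i+1$, if there is one.

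There is a unique crystal structure on the simple graphs on $[n]$ that makes the Burge correspondence an isomorphism. It is given by $T_{\tilde f_i(G)}=f_i(T_G)$. On graphs of hook shape, $\tilde f_i$ is the explicit operator of Pappe, Paul and Schilling~\cite[Proposition 4.11]{PPS}, which consists of a bracketing rule and a shift of entries in the Burge array. Bracketing rules need only logarithmic space; compare~\cite{GIP}. The following theorem shows that no rule of this kind covers all graphs, unless $\NC=\PP$.

\begin{theorem}\label{thm.crystal}
The following problem is $\PP$-complete. Given a simple graph $G$ on $[n]$ and an integer $m$, decide whether $\tilde f_{n-1}(G)$ is defined and joins $n$ to a vertex in $[m]$. This holds already when $G$ is the disjoint union of a matching and a star.
\end{theorem}

\begin{proof}
The Burge correspondence and its inverse run in polynomial time, so the problem is in $\PP$. We reduce from Corollary~\ref{cor.complete}. Let $H$ be a nonempty perfect matching on $[m]$ of shape $\lambda$, and let $k\geqslant1$. We may assume $k\leqslant m$. Put $z=m+k+1$ and $n=z+1$. Let $G$ be the union of $H$ with the star whose center is $z$ and whose leaves are $m+1,\dots,m+k$ and $n$.

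The edges $(z,m+k),\dots,(z,m+1)$ leave the letter $m+p$ in row $p$, for each $p\leqslant k$. The letters smaller than $z$ then occupy $\ell=\max(k,\lambda^t_1)$ rows. The first copy of $z$ is placed in the first column, and it stays in that column when bumped. So row $\ell+1$ consists of letters $z$ and is the last row. The edge $(n,z)$ appends $z$ to the first row and places $n$ in the cell $(\ell+2,1)$.

In the reading word, $n$ precedes all $k+1\geqslant2$ copies of $z$. Hence $f_z$ changes the last entry of the first row into $n$. We recover the last edge of $\tilde f_z(G)$, which joins $n$ to its smallest neighbor. We remove $n$ from the first row and reverse bump from the opposite cell $(\ell+2,1)$. The letter $n$ displaces a $z$ from row $\ell+1$, and this $z$ displaces the largest smaller letter of row $\ell$.

\smallskip
\noindent\textbf{Case 1: $k\geqslant\lambda^t_1$.} The displaced letter is $m+k$. Reverse bumping continues through $m+k-1,\dots,m+1$ and ejects $m+1$. So $n$ has no neighbor in $[m]$.

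\smallskip
\noindent\textbf{Case 2: $k<\lambda^t_1$.} Row $\ell$ contains none of $m+1,\dots,m+k$, so the displaced letter is at most $m$. The ejected letter is no larger, and $n$ has a neighbor in $[m]$.

\smallskip
Since $\lambda^t_1=\lambda_1+1$, the answer is positive exactly when $\lambda_1(H)\geqslant k$.
\end{proof}

Our results concern bijections of Schensted type. They leave open whether a construction of a different kind can do better.

\begin{problem}
Is there a bijective proof of either identity in~\eqref{eq.littlewood} for which the shape of a graph can be computed in $\NC$?
\end{problem}

By Corollary~\ref{cor.all}, such a bijection cannot be of Schensted type unless $\NC=\PP$.

\end{document}
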